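# A short proof of the Masuda–Uehara theorem on two-step estimation for Lévy driven SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuda and Uehara estimate the coefficients of an ergodic Lévy driven SDE by Gaussian quasi-likelihood, and then estimate a functional of the Lévy measure from the Euler residuals. We give a short proof of their stochastic expansion and joint central limit theorem, under weaker hypotheses. It uses one application of Itô's formula, one telescoping sum, and the martingale central limit theorem. No property of the quasi-likelihood estimator is taken from the literature.

## 1. Introduction

**Known results.** Let $J$ be a Lévy process with Lévy measure $\nu$. If its increments are observed, $\int\varphi\,d\nu$ has an asymptotically normal moment estimator (Figueroa-López [4]; see also Shimizu [5]). Masuda and Uehara [1] treated the case where only the solution of an SDE driven by $J$ is observed. They replace the increments by residuals computed from the Gaussian quasi-maximum likelihood estimator (GQMLE) of Masuda [2]. Their main results are a stochastic expansion [1, Theorem 3.1] and joint asymptotic normality [1, Theorem 3.3 and Corollary 3.5].

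Their proof uses eight lemmas, three auxiliary function classes, and the Burkholder and Sobolev inequalities. It imports small-time moment asymptotics [3]. It also imports the convergence of all moments of the GQMLE, which is proved in [2] through a polynomial-type large deviation inequality.

I know of no other proof of the full result. The closest later work addresses different statements. Jakobsen and Sørensen [6] study general estimating functions for diffusions with finite-activity jumps. Masuda, Mercuri and Uehara [7] expand functionals of unit-time residuals. The papers [8, 9] treat stagewise estimators of the coefficients, already under our sampling condition (H1). In [9], uniformity in the parameter is again obtained by Sobolev embedding.

**What is new.** The contribution is the proof, which makes three simplifications.

1. Every statistic involved is a sum of functions of $X_{t_{j-1}}$ and the increment of $(t,X_t,J_t)$. These functions form an algebra, so a single first-moment estimate supplies all means, covariances and Lyapunov bounds. The comparison of residuals with true increments becomes the zero-variance case of the resulting central limit theorem.
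2. Uniformity in the parameter follows from a pathwise telescoping bound. This replaces the Burkholder and Sobolev inequalities.
3. One first-order linearization handles both estimation steps. The expansion then needs only tightness of the normalized first-step error, so no moment bounds for the estimator are required.

As by-products, the condition $nh^{1+\epsilon_0}\to\infty$ of [1] is relaxed to $nh\to\infty$, fewer derivatives are needed, and the expansion holds for every $\sqrt{nh}$-consistent estimator.

**Credit for ideas.** Expanding conditional moments with the generator is standard [10, 11, 6]. Stacking the equations of a two-step estimator follows Newey [12]. The telescoping bound is a discrete form of the classical device of removing a scalar stochastic integral by means of a primitive; see, for example, Lánska [13].

## 2. Statement

Let $\Theta=\Theta_\alpha\times\Theta_\gamma\subset\mathbb R^p$ be bounded, open and convex, and let $\theta_0=(\alpha_0,\gamma_0)\in\Theta$. Given real functions $a(x,\alpha)$ and $c(x,\gamma)$, let $X$ solve
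$$dX_t=a_0(X_t)\,dt+c_0(X_{t-})\,dJ_t ,$$
with $X_0$ independent of $J$. A subscript $0$ on a coefficient means evaluation at $\theta_0$. We observe $X$ at times $t_j=jh$, $0\le j\le n$, where $h=h_n$.

Put $T=nh$ and $\Delta_jX=X_{t_j}-X_{t_{j-1}}$. Sums over $j$ run from $1$ to $n$, and $\nu(f)$ means $\int f\,d\nu$. *Polynomial growth* is always meant uniformly in $\theta$. The letter $K$ denotes constants independent of $n,j,\theta$.

**(H1)** $T\to\infty$ and $nh^2\to0$. In particular, we may assume $h\le1$.

**(H2)** $J$ is a Lévy process without Gaussian part, with $EJ_1=0$, $EJ_1^2=1$ and all moments finite. Thus $J_t=\int_0^t\!\int z\,\tilde N(ds,dz)$, where $\tilde N$ is the compensated jump measure, and $z^2\nu(dz)$ is a probability measure with all moments finite.

**(H3)** $a_0$ and $c_0$ are Lipschitz. For each $x$, the functions $a,c$ are $C^3$ in $\theta$, and they and their first $\theta$-derivatives extend continuously to $\bar\Theta$. The functions $1/c$, $\partial_x^i\partial_\theta^ka$ and $\partial_x^i\partial_\theta^kc$ ($i\le1$, $k\le3$) exist and have polynomial growth.

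**(H4)** $\sup_tE|X_t|^k<\infty$ for all $k>0$. There is a probability measure $\pi$ with all moments finite such that, for each Borel $g$ of polynomial growth, the transition semigroup satisfies
$$|P_tg(x)-\pi(g)|\le Ke^{-\kappa t}(1+|x|)^K\quad\text{for some }K,\kappa>0 .$$

**(H5)** $\varphi:\mathbb R\to\mathbb R^q$ is $C^4$, $\varphi(0)=\varphi'(0)=0$, and $\varphi^{(4)}$ has polynomial growth.

Define the column vectors $A=\partial_\alpha a/c$ and $C=\partial_\gamma c/c$. In the $j$th term of a sum, coefficients are evaluated at $(X_{t_{j-1}},\theta)$. The residuals and the quasi-score of [1] are
$$\delta_j(\theta)=\frac{\Delta_jX-ha}{c},\qquad 
G_n(\theta)=\frac1T\sum_j\begin{pmatrix}A\,\delta_j(\theta)\\ 2C\,(\delta_j(\theta)^2-h)\end{pmatrix}.$$
A *GQMLE* is a measurable minimizer of $|G_n|$ over $\bar\Theta$. Set
$$G_\infty(\theta)=\int\begin{pmatrix}A\,(a_0-a)/c\\ 2C\,(c_0^2/c^2-1)\end{pmatrix}d\pi,\qquad 
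\mathcal I=\begin{pmatrix}\pi(A_0A_0^\top)&0\\0&4\pi(C_0C_0^\top)\end{pmatrix}.$$

**(H6)** $\theta_0$ is the only zero of $G_\infty$ in $\bar\Theta$, and $\mathcal I$ is invertible.

With $\zeta(z)=z\varphi'(z)$, define
$$b=-\nu(\zeta)\,\pi(C_0)^\top,\qquad B=(0\ \ b)\in\mathbb R^{q\times p},\qquad 
\Gamma=\begin{pmatrix}I_q&-B\\0&\mathcal I\end{pmatrix},$$
$$\psi(x,z)=\begin{pmatrix}\varphi(z)\\A_0(x)z\\2C_0(x)z^2\end{pmatrix},\qquad 
\Sigma=\iint\psi\psi^\top\,\nu(dz)\,\pi(dx).$$
Each component of $\psi$ has the form $w_k(x,\theta_0)f_k(z)$, where $w_k$ is $1$ or an entry of $A$ or $2C$. Hence $\Sigma_{kl}=\pi\big((w_kw_l)(\cdot,\theta_0)\big)\,\nu(f_kf_l)$.

For a $\bar\Theta$-valued estimator $\hat\theta=(\hat\alpha,\hat\gamma)$, put
$$\hat\nu(f)=\frac1T\sum_jf(\delta_j(\hat\theta)),\qquad \hat\pi(w)=\frac1n\sum_jw(X_{t_{j-1}},\hat\theta).$$
Define $\hat b,\hat B,\hat\Sigma$ by substituting $\hat\nu,\hat\pi$ for $\nu,\pi$. As in [1], the known value $\nu(z^2)=1$ is kept in the $\alpha\alpha$-block of $\hat\Sigma$. Define $\hat\Gamma$ by substituting $\hat B$ for $B$ and $-\partial_\theta G_n(\hat\theta)$ for $\mathcal I$. Finally, let
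$$u_n=\sqrt T\Big(\frac1T\sum_j\varphi(\Delta_jJ)-\nu(\varphi)\Big),\qquad 
\hat u_n=\sqrt T\big(\hat\nu(\varphi)-\nu(\varphi)\big),\qquad 
\hat v_n=\sqrt T(\hat\theta-\theta_0).$$
Statistics may be defined arbitrarily on events whose probability tends to zero.

**Theorem.** *Assume (H1)–(H5).*

**(a)** $\big(u_n,\sqrt T\,G_n(\theta_0)\big)\Rightarrow\mathcal N(0,\Sigma)$.

**(b)** *For every estimator with $\hat v_n=O_P(1)$, we have $(\hat b,\hat\Sigma,\hat\Gamma)\to(b,\Sigma,\Gamma)$ in probability, and*
$$\hat u_n=u_n+\hat b\,\sqrt T(\hat\gamma-\gamma_0)+o_P(1).$$

**(c)** *Assume also (H6), and let $\hat\theta$ be a GQMLE. Then $\hat v_n=\mathcal I^{-1}\sqrt T\,G_n(\theta_0)+o_P(1)$, so (b) applies. Moreover,*
$$\begin{pmatrix}\hat u_n\\ \hat v_n\end{pmatrix}\Rightarrow\mathcal N\big(0,\Gamma^{-1}\Sigma(\Gamma^{-1})^\top\big).$$
*If $\Sigma$ is positive definite, then*
$$\hat\Sigma^{-1/2}\,\hat\Gamma\begin{pmatrix}\hat u_n\\ \hat v_n\end{pmatrix}\Rightarrow\mathcal N(0,I_{p+q}).$$

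**Relation to [1].** Assumptions 2.1–2.4 of [1] imply (H1)–(H4). Assumption 2.7 implies (H5), because its bounds at the origin force $\varphi(0)=\varphi'(0)=0$. Assumptions 2.5 and 2.6 imply (H6). Thus (a) contains Theorem 3.3 of [1], while (b) and (c) contain Theorem 3.1 and Corollary 3.5.

Two misprints in the arXiv text of [1] should be noted. The constants in Assumption 2.5 are called nonnegative, but must be positive for the assumption to have content. Also, the limit of $\hat\Gamma$ displayed after Corollary 3.5 has $-\mathcal I$ in place of $\mathcal I$. The corollary itself is unaffected.

**Tools.** Besides Itô's formula and isometry [15, Chapter 4], we use only the following martingale central limit theorem [14, Corollary 3.1 and the remarks after it]. Here $E_{j-1}$ denotes conditional expectation given the past, which for us is generated by $X_0$ and $(J_s)_{s\le t_{j-1}}$.

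> For each $n$, let $(\xi_{nj})_{j\le n}$ be real martingale differences. If $\sum_jE_{j-1}\xi_{nj}^2\to v$ in probability for a constant $v\ge0$, and $\sum_jE\xi_{nj}^4\to0$, then $\sum_j\xi_{nj}\Rightarrow\mathcal N(0,v)$.

The case $v=0$ follows from the case $v=1$ by adding independent $\mathcal N(0,1/n)$ variables and comparing characteristic functions.

## 3. One estimate and its consequences

We first record that, for Borel $g$ of polynomial growth,
$$\frac1n\sum_jg(X_{t_{j-1}})\to\pi(g)\quad\text{in }L^2. \tag{1}$$
Indeed, suppose $\pi(g)=0$. The Markov property and (H4) give $|E[g(X_s)g(X_{s+t})]|\le Ke^{-\kappa t}$. The second moment of the average is therefore at most $2K/\{n(1-e^{-\kappa h})\}=O(1/T)$.

The process $Z_t=(t,X_t,J_t)$ satisfies
$$dZ_t=\mu(X_t)\,dt+\sigma(X_{t-})\,dJ_t,\qquad \mu=(1,a_0,0)^\top,\quad \sigma=(0,c_0,1)^\top .$$
Let $\mathcal P$ be the set of real Borel functions $F(x,y)$ on $\mathbb R\times\mathbb R^3$ such that

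- $F(x,0)=0$;
- $F$ is $C^3$ in $y$, and its $y$-derivatives of order at most $3$ have polynomial growth in $(x,y)$.

**The class $\mathcal P$ is closed under sums and products.** For $F\in\mathcal P$, write $\nabla=\partial_y$ and
$$F_j=F(X_{t_{j-1}},\Delta_jZ),\qquad S_n(F)=\frac1T\sum_jF_j,$$
$$LF(x)=\nabla F(x,0)\cdot\mu(x)+\int\big\{F(x,z\sigma(x))-z\,\nabla F(x,0)\cdot\sigma(x)\big\}\,\nu(dz). \tag{2}$$

**Lemma 1.** *For $F\in\mathcal P$, the function $LF$ has polynomial growth, and*
$$E\big|E_{j-1}F_j-h\,LF(X_{t_{j-1}})\big|\le Kh^{3/2}.$$

*Proof.* With $\mu$ and $\sigma$ evaluated at $x+y_2$, put
$$D(x,y)=\nabla F(x,y)\cdot\mu+\int\!\!\int_0^1(1-r)\,\sigma^\top\nabla^2F(x,y+rz\sigma)\,\sigma\;dr\;z^2\nu(dz).$$
This is the generator of $Z$ applied to $F(x,\cdot)$, with the jump term written by Taylor's formula. In particular $LF(x)=D(x,0)$, which has polynomial growth. Since $\mu,\sigma$ are Lipschitz and $z^2\nu(dz)$ has all moments, the mean value theorem gives
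$$|D(x,y)-D(x,0)|\le K|y|\,(1+|x|+|y|)^K. \tag{3}$$

Let $t=t_{j-1}$ and $Y_s=Z_s-Z_t$ for $t\le s\le t+h$. By (H2) and (H4), each moment of $(X_t,Y_s)$ is bounded uniformly in $n,j,s$. The Itô isometry gives $E|Y_s|^2\le Kh$. By Itô's formula,
$$F_j=\int_t^{t+h}D(X_t,Y_s)\,ds+\int_t^{t+h}\!\!\int\big\{F(X_t,Y_{s-}+z\sigma(X_{s-}))-F(X_t,Y_{s-})\big\}\,\tilde N(ds,dz).$$
The last integrand is bounded by $K|z|(1+|z|+|X_t|+|Y_{s-}|)^K$. It is therefore square integrable for $P\otimes ds\otimes\nu$, and the last integral has conditional mean zero.

By (3) and Cauchy–Schwarz, $E|D(X_t,Y_s)-LF(X_t)|\le K\sqrt h$. Integrating over $s$ proves the lemma. ∎

**Lemma 2.** *Let $F$ be a vector with components in $\mathcal P$.*

(i) *$S_n(F)\to\pi(LF)$ in probability.*

(ii) *If $LF\equiv0$, then $\sqrt T\,S_n(F)\Rightarrow\mathcal N(0,V)$, where*
$$V=\iint (FF^\top)(x,z\sigma(x))\,\nu(dz)\,\pi(dx).$$

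*Proof.* By the Cramér–Wold device we may take $F$ scalar. Every power $F^k$, $k\ge1$, lies in $\mathcal P$. So Lemma 1 and (1) give
$$\frac1T\sum_jE_{j-1}F_j^k\to\pi\big(L(F^k)\big)\ \text{ in probability},\qquad |EF_j^k|\le K_kh. \tag{4}$$
Put $m_j=T^{-1/2}E_{j-1}F_j$ and $\xi_j=T^{-1/2}F_j-m_j$. The $\xi_j$ are martingale differences. By (4),
$$\sum_jE\xi_j^2\le K,\qquad \sum_jE\xi_j^4\le\frac{16}{T^2}\sum_jEF_j^4\le \frac KT .$$
The first bound gives $T^{-1/2}\sum_j\xi_j\to0$ in $L^2$. Together with (4) for $k=1$, this proves (i).

If $LF\equiv0$, Lemma 1 gives
$$E\sum_j|m_j|\le Knh^{3/2}T^{-1/2}=K\sqrt{nh^2}\to0 .$$
Hence $\sqrt T\,S_n(F)=\sum_j\xi_j+o_P(1)$, and
$$\sum_jE_{j-1}\xi_j^2=\frac1T\sum_jE_{j-1}F_j^2-\sum_jm_j^2\to\pi\big(L(F^2)\big)$$
in probability. Since $\nabla(F^2)(x,0)=0$, formula (2) shows that this limit is $V$. The martingale central limit theorem proves (ii). ∎

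## 4. Uniformity by telescoping

Call $w(x,\theta)$ a *weight* if it is $C^1$ in $\theta$ and the derivatives $\partial_x^i\partial_\theta^kw$ ($i,k\le1$) exist and have polynomial growth. Sums and products of weights are weights. By (H3), so are $1/c$ and the entries of $A$, $C$, $\partial_\theta A$ and $\partial_\theta C$.

Let $w$ be a weight. Let $f(s,z)$ be a $C^3$ function with $f(0,0)=0$ whose derivatives of order at most $3$ have polynomial growth. Put
$$d_\theta(x,y)=\frac{y_2-y_1a(x,\alpha)}{c(x,\gamma)},\qquad F_\theta(x,y)=w(x,\theta)\,f\big(y_1,d_\theta(x,y)\big).$$
Then $F_\theta\in\mathcal P$, and
$$S_n(F_\theta)=\frac1T\sum_jw(X_{t_{j-1}},\theta)\,f\big(h,\delta_j(\theta)\big).$$
The function $d_\theta$ is linear in $y$, with $d_\theta(x,\mu)=(a_0-a)/c$ and $d_\theta(x,\sigma)=c_0/c$. So (2) gives the following table, which covers every case we need.

| $f(s,z)$ | $LF_\theta$ | $LF_{\theta_0}$ |
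|---|---|---|
| $s$ | $w$ | $w_0$ |
| $z$ | $w\,(a_0-a)/c$ | $0$ |
| $g(z)$, with $g(0)=g'(0)=0$ | $w\int g(zc_0/c)\,\nu(dz)$ | $w_0\,\nu(g)$ |
| $s\,g(z)$, with $g(0)=0$ | $0$ | $0$ |

**Lemma 3.** *The map $\theta\mapsto\pi(LF_\theta)$ is Lipschitz on $\Theta$, and*
$$\sup_{\theta\in\Theta}|S_n(F_\theta)-\pi(LF_\theta)|\to0\quad\text{in probability}.$$

*Proof.* Let a dot denote the derivative in one coordinate of $\theta$. Then
$$\dot F_\theta=\dot w\,f(y_1,d_\theta)+w\,\partial_zf(y_1,d_\theta)\,\dot d_\theta .$$
This function vanishes at $y=0$ and does not depend on $y_3$. It is $C^2$ in $y$, with derivatives of polynomial growth. Its $y_2$-derivative at $y=0$ is
$$\ell_\theta(x)=\partial_zf(0,0)\,(w/c)^{\textstyle\cdot}(x,\theta).$$
Since $w/c$ is a weight, $\ell_\theta$ and $\partial_x\ell_\theta$ have polynomial growth.

Let $W_\theta(x)=\int_0^x\ell_\theta(r)\,dr$. Both $\dot F_\theta(x,y)$ and $W_\theta(x+y_2)-W_\theta(x)$ have the same linear term $\ell_\theta(x)y_2$ in $y_2$. By Taylor's formula there is therefore an integer $K$ such that, for all $\theta,x,y_2$ and $0\le y_1\le1$,
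$$\big|\dot F_\theta(x,y)-\{W_\theta(x+y_2)-W_\theta(x)\}\big|\le Q(x,y):=K(1+x^2+y_2^2)^K(y_1+y_2^2).$$
Substitute $(x,y)=(X_{t_{j-1}},\Delta_jZ)$ and sum over $j$. The terms in braces telescope, so
$$\sup_\theta|S_n(\dot F_\theta)|\le S_n(Q)+\frac1T\sup_\theta|W_\theta(X_T)-W_\theta(X_0)| .$$
The last term is $O_P(1/T)$ by (H4). The polynomial $Q$ belongs to $\mathcal P$, so $S_n(Q)$ converges in probability to a constant by Lemma 2(i).

As $\Theta$ is convex, $\theta\mapsto S_n(F_\theta)$ is therefore $\Lambda_n$-Lipschitz, where $\Lambda_n$ converges in probability to a constant $\Lambda$. Its pointwise limit $\pi(LF_\theta)$, given by Lemma 2(i), is then $\Lambda$-Lipschitz. The supremum in the lemma is at most the maximum over a finite $\varepsilon$-net of $\Theta$, plus $(\Lambda_n+\Lambda)\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

This argument uses that $X$ is scalar, as it is in [1]. The dimensions $p$ and $q$ are arbitrary.

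## 5. Proof of the theorem

**Step 1: the true parameter.** Write $d=d_{\theta_0}$ and take
$$F(x,y)=\begin{pmatrix}\varphi(y_3)-y_1\nu(\varphi)\\ A_0\,d\\ 2C_0\,(d^2-y_1)\end{pmatrix}.$$
By (2), the table and $\nu(z^2)=1$, we have $LF\equiv0$. Also $F(x,z\sigma(x))=\psi(x,z)$ and $\sqrt T\,S_n(F)=(u_n,\sqrt T\,G_n(\theta_0))$. Lemma 2(ii) proves **(a)**.

Next take $F=\varphi(d)-\varphi(y_3)$. Here $\nabla F(x,0)=0$ and $F(x,z\sigma(x))=0$. So $LF\equiv0$, and Lemma 2(ii) applies with $V=0$. Writing $\Phi_n(\theta)=T^{-1}\sum_j\varphi(\delta_j(\theta))$, we obtain
$$\sqrt T\big(\Phi_n(\theta_0)-\nu(\varphi)\big)=u_n+o_P(1). \tag{5}$$

**Step 2: linearization.** Stack $\Phi_n$ and $G_n$ into one column $M_n$. Since $\partial_\alpha\delta_j=-hA$ and $\partial_\gamma\delta_j=-\delta_jC$, its Jacobian is
$$\partial_\theta M_n=\frac1T\sum_j\left[
\begin{pmatrix}0\\ \delta_j\,\partial_\theta A\\ 2(\delta_j^2-h)\,\partial_\theta C\end{pmatrix}
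-\begin{pmatrix}h\varphi'(\delta_j)A^\top&\zeta(\delta_j)C^\top\\ hAA^\top&\delta_jAC^\top\\ 4h\delta_jCA^\top&4\delta_j^2CC^\top\end{pmatrix}\right].$$
By (H5), $\varphi'$ and $\zeta$ are $C^3$ with derivatives of polynomial growth, and $\varphi'(0)=\zeta(0)=\zeta'(0)=0$. Hence Lemma 3 applies to every term, and $\partial_\theta M_n$ converges uniformly in probability to a continuous limit. By the table, the value of this limit at $\theta_0$ is
$$-\begin{pmatrix}0&\nu(\zeta)\pi(C_0)^\top\\ \pi(A_0A_0^\top)&0\\0&4\pi(C_0C_0^\top)\end{pmatrix}
=\begin{pmatrix}B\\-\mathcal I\end{pmatrix}.$$

Let $\hat\theta$ be any consistent estimator. It lies in $\Theta$ with probability tending to one. Integrating the Jacobian along the segment from $\theta_0$ to $\hat\theta$ gives
$$\sqrt T\big(\Phi_n(\hat\theta)-\Phi_n(\theta_0)\big)=(B+o_P(1))\,\hat v_n, \tag{6}$$
$$\sqrt T\big(G_n(\hat\theta)-G_n(\theta_0)\big)=-(\mathcal I+o_P(1))\,\hat v_n. \tag{7}$$
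We also have $\partial_\theta G_n(\hat\theta)\to-\mathcal I$ in probability.

Lemma 3 and the first row of the table give $\hat\pi(w)\to\pi(w_0)$ for every weight $w$. Lemma 3 and the third row give $\hat\nu(g)\to\nu(g)$ for the components of $\zeta$ and for $g=f_kf_l$. The latter functions vanish to second order at $0$, because each $f_k(0)=0$. Consequently $(\hat b,\hat\Sigma,\hat\Gamma)\to(b,\Sigma,\Gamma)$ in probability.

If $\hat v_n=O_P(1)$, then $\hat\theta$ is consistent, and adding (5) and (6) gives
$$\hat u_n=u_n+B\hat v_n+o_P(1)=u_n+\hat B\hat v_n+o_P(1).$$
Since $\hat B\hat v_n=\hat b\sqrt T(\hat\gamma-\gamma_0)$, this proves **(b)**.

**Step 3: the GQMLE.** Lemma 3 and the table give $\sup_\Theta|G_n-G_\infty|\to0$ in probability. Both functions are continuous on $\bar\Theta$, by (H3) and dominated convergence, so the supremum may be taken over $\bar\Theta$. For a GQMLE $\hat\theta$,
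$$|G_\infty(\hat\theta)|\le|G_n(\hat\theta)|+o_P(1)\le|G_n(\theta_0)|+o_P(1)=o_P(1).$$
Compactness of $\bar\Theta$ and (H6) imply that $\hat\theta$ is consistent.

By Step 2, with probability tending to one, $\hat\theta$ is an interior point and $\partial_\theta G_n(\hat\theta)$ is invertible. On this event the first-order condition for minimizing $|G_n|^2$ is
$$\partial_\theta G_n(\hat\theta)^\top G_n(\hat\theta)=0,$$
which forces $G_n(\hat\theta)=0$. Now (7) and (a) yield
$$\hat v_n=\mathcal I^{-1}\sqrt T\,G_n(\theta_0)+o_P(1)=O_P(1).$$
So (b) applies, and
$$\hat\Gamma\begin{pmatrix}\hat u_n\\ \hat v_n\end{pmatrix}
=\begin{pmatrix}\hat u_n-\hat B\hat v_n\\ -\partial_\theta G_n(\hat\theta)\,\hat v_n\end{pmatrix}
=\begin{pmatrix}u_n\\ \sqrt T\,G_n(\theta_0)\end{pmatrix}+o_P(1)\Rightarrow\mathcal N(0,\Sigma).$$
Since $\hat\Gamma\to\Gamma$, which is invertible, and $\hat\Sigma\to\Sigma$, Slutsky's lemma proves **(c)**. ∎

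**Reparametrization.** Corollary 3.7 of [1] follows by the delta method. Let $\eta_0=(\nu(\varphi),\theta_0)$ and $\hat\eta=(\hat\nu(\varphi),\hat\theta)$, and let $\Psi$ be $C^1$ near $\eta_0$ with invertible Jacobian. In the setting of (c), $\partial\Psi(\hat\eta)\to\partial\Psi(\eta_0)$ in probability, and
$$\partial\Psi(\hat\eta)^{-1}\sqrt T\,\big(\Psi(\hat\eta)-\Psi(\eta_0)\big)=\begin{pmatrix}\hat u_n\\ \hat v_n\end{pmatrix}+o_P(1).$$
If $\Sigma$ is positive definite, multiplying by $\hat\Sigma^{-1/2}\hat\Gamma$ gives the limit $\mathcal N(0,I_{p+q})$.
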